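\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\scrA}{\mathcal{A}}
\newcommand{\scrB}{\mathcal{B}}
\newcommand{\scrD}{\mathcal{D}}
\newcommand{\scrF}{\mathcal{F}}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\scrS}{\mathcal{S}}
\newcommand{\scrV}{\mathcal{V}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\US}{\mathrm{S}_1^{d-1}}
\newcommand{\UB}{\mathcal{B}_1^{d-1}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Lone}{\mathrm{L}^1}
\newcommand{\hS}{\widehat{S}}
\newcommand{\SL}{\operatorname{SL}}
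\newcommand{\ASL}{\operatorname{ASL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof of the Boltzmann-Grad limit]{A short proof of the Boltzmann-Grad limit theorem for the periodic Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marklof and Str\"ombergsson proved that, as the scatterer radius tends to zero, the path of a particle in the periodic Lorentz gas converges to a random flight whose segments form a Markov process with memory two. We give a short proof of their theorem, in every dimension and for the same initial data and scattering maps. It shows, by induction on the number of collisions, that the rescaled lattices seen by the particle on successive flights become independent. The argument needs no uniform limit theorems, distortion bounds or estimates of exceptional sets.
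\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secIntro}

In the Lorentz gas \cite{Lorentz05} a point particle moves along straight lines among fixed spherical obstacles. When the obstacles are Poisson distributed and their radius tends to zero (the Boltzmann-Grad limit), the motion is governed by the linear Boltzmann equation, as shown by Gallavotti \cite{Gallavotti69}, Spohn \cite{Spohn78}, and Boldrighini, Bunimovich and Sinai \cite{Boldrighini83}. Golse \cite{Golse08} observed that this equation fails for periodic configurations. Caglioti and Golse \cite{CG08,CG10} found its replacement in dimension two under an independence hypothesis, and Marklof and Str\"ombergsson \cite{partII} proved convergence to a random flight process, unconditionally and in all dimensions. The purpose of this paper is to give a simpler proof of their result.

We begin with the model. Let $d\geq2$ and let $\scrL=\Z^dM_0$ be a lattice, with $M_0\in\SL(d,\R)$; vectors are rows. The scatterers are the open balls $m+\scrB_\rho^d$ of radius $\rho$ centered at the points $m\in\scrL$. Put
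\[
\scrS_\pm=\{(v,b)\in\US\times\US:\pm\, v\cdot b>0\}.
\]
A \emph{scattering map} is a $\C^1$ map $\Theta=(\Theta_1,\Theta_2):\scrS_-\to\scrS_+$ such that, for each $v$, the map $b\mapsto\Theta_1(v,b)$ is a diffeomorphism onto an open set $\scrV_v\subset\US$. A particle that enters a scatterer at $m+\rho b$ with velocity $v$ leaves at once from $m+\rho\Theta_2(v,b)$ with velocity $\Theta_1(v,b)$. Specular reflection is the case $\Theta(v,b)=(v-2(v\cdot b)b,b)$. All the maps allowed in \cite[Sec.~2.2]{partII} are included; we will not need the symmetry assumptions made there.

For a given initial condition with velocity $v_0$, we write $\tau_j$ for the duration of the $j$th free flight, $v_j$ for the velocity after the $j$th collision, and $s_j=\tau_jv_{j-1}$ for the $j$th path segment. A statement that these quantities converge in distribution includes the assertion that they are defined with probability tending to one.

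\subsection{The joint distribution of path segments}\label{secSegments}

Fix a point $q\in\R^d$, a $\C^1$ function $\beta:\US\to\R^d$, and a probability measure $\lambda$ on $\US$ with a density $\lambda'$. If $q\in\scrL$, assume that the ray $\beta(v)+\R_{>0}v$ misses $\scrB_1^d$ for every $v$. The particle starts
\begin{equation}\label{micro}
\text{at }q+\rho\beta(v_0)\text{ with velocity }v_0,\qquad v_0\text{ random with law }\lambda.
\end{equation}
We write $\alpha=-qM_0^{-1}$ and $\hS=S/\|S\|$.

\begin{thm}\label{thmSegments}
There are non-negative Borel functions $P^{(n)}_{\alpha,\beta}$, independent of $\lambda$, such that for the initial data \eqref{micro}, every $n\geq1$ and every Borel set $\scrA\subset\R^{nd}$ with boundary of measure zero,
\[
\lim_{\rho\to0}\PP\bigl(\rho^{d-1}(s_1,\ldots,s_n)\in\scrA\bigr)
=\int_\scrA P^{(n)}_{\alpha,\beta}(S_1,\ldots,S_n)\,\lambda'(\hS_1)\,dS_1\cdots dS_n .
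\]
There is a function $\Psi$, depending only on $\Theta$, such that for all $n\geq3$
\begin{equation}\label{product}
P^{(n)}_{\alpha,\beta}(S_1,\ldots,S_n)=P^{(2)}_{\alpha,\beta}(S_1,S_2)\prod_{j=3}^n\Psi(S_{j-2},S_{j-1},S_j).
\end{equation}
For $\alpha\notin\Q^d$ the functions $P^{(n)}_{\alpha,\beta}=:P^{(n)}$ depend on neither $\alpha$ nor $\beta$.
\end{thm}

\subsection{The limiting process in continuous time}

Let $S_1,S_2,\ldots$ be the random sequence with the above densities. Put $Q_0=0$ and $T_n=\|S_1\|+\ldots+\|S_n\|$, and define
\begin{equation}\label{Xi}
\Xi(t)=\Bigl(Q_0+\sum_{j=1}^nS_j+(t-T_n)\hS_{n+1},\;\hS_{n+1}\Bigr)\qquad(T_n\leq t<T_{n+1}).
\end{equation}
We compare this with the rescaled trajectory
\[
\Xi_\rho(t)=\bigl(\rho^{d-1}q(\rho^{1-d}t),\,v(\rho^{1-d}t)\bigr),
\]
where $q(t)$ and $v(t)$ are the position and velocity of the particle at time $t$. A time $t\geq0$ is \emph{admissible} for $\scrD\subset\R^d\times\US$ if $(tv,v)\notin\partial\scrD$ for almost every $v\in\US$.

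\begin{thm}\label{thmProcess}
Let $\scrD_1,\ldots,\scrD_M\subset\R^d\times\US$ be Borel sets with boundary of measure zero, and let $t_i$ be admissible for $\scrD_i$. Then, for the initial data \eqref{micro},
\begin{equation}\label{fdd}
\lim_{\rho\to0}\PP\bigl(\Xi_\rho(t_i)\in\scrD_i\text{ for all }i\bigr)=\PP\bigl(\Xi(t_i)\in\scrD_i\text{ for all }i\bigr),
\end{equation}
uniformly on compact sets of admissible $(t_1,\ldots,t_M)$.
\end{thm}

\subsection{Macroscopic initial conditions}

Now let $(Q_0,v_0)\in\R^d\times\US$ be random with a probability density $\eta$, and start the particle at $\rho^{1-d}Q_0$ with velocity $v_0$.

\begin{thm}\label{thmMacro}
As $\rho\to0$, the vector $(Q_0,\rho^{d-1}s_1,\ldots,\rho^{d-1}s_n)$ converges in distribution to a vector $(Q_0,S_1,\ldots,S_n)$ with density $\eta(Q_0,\hS_1)P^{(n)}(S_1,\ldots,S_n)$. If $\Xi$ is defined by \eqref{Xi} from these variables, and the $\scrD_i$ have boundary of measure zero, then \eqref{fdd} holds for all $t_i\geq0$, uniformly on compact sets.
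\end{thm}

These statements are Theorems 1.1--1.4 of \cite{partII}, in the general form given there in Sections 4 and 5. As in that paper, they follow from a limit theorem for the flight times and velocities, which is \cite[Theorem 4.1]{partII} and Theorem \ref{thmMain} below. We do not revisit the regularity of the limiting densities or the kinetic equation.

\subsection{The method, and earlier work}

The proof in \cite{partII} conditions on the list of scatterers visited so far, and applies the limit theorem for one collision to the conditional law of the velocity. This calls for a version of that theorem which is uniform over families of measures, for distortion bounds on iterated scattering maps, and for the removal of trajectories that meet partly shadowed scatterers; see \cite[Secs.~2.4--4.3]{partII}. The memoir \cite{MS24}, which covers many non-periodic configurations, is also built on uniform limit theorems.

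We need none of these steps. Each flight is determined by the lattice as seen from the particle, rescaled so that the flight has length and width of order one. We prove that these lattices become independent (Theorem \ref{thmIndep}). The reason is that a change of size $\rho^d$ in the initial direction shears the first lattice by a bounded amount, but turns the outgoing velocity through an angle of order one. The particles with such nearby initial directions therefore leave their first collision as a new beam, to which an induction hypothesis applies. The limit law of the later lattices is the same for every beam, and so it cannot depend on the first lattice. Shadows do no harm, because a beam is only required to be smooth near almost every point.

Apart from standard facts on weak convergence, we quote two results from \cite{partI}: the equidistribution of large spheres in the space of lattices, and a form of Siegel's formula. Neither involves the particle dynamics, and both also underlie \cite{partII}. No result of \cite{partII} is used.

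Several ingredients have earlier sources. The rescaled lattices, the reduction of a flight to finding the first lattice point in a cylinder, and the relation between small rotations and shears come from \cite{partI}; the content of Section \ref{secFirst} is essentially known. The picture of a chain driven by independent obstacle configurations is the hypothesis of Caglioti and Golse \cite{CG08,CG10}. A heuristic derivation in terms of beams is given by Marklof in \cite[Sec.~3]{ICM}, and our beams play a role like that of the standard pairs of Chernov and Dolgopyat \cite{CD09}. Lutsko and Marklof \cite{LM26} recently combined joint equidistribution of lattices with a recursive first-point construction for polyhedral scatterers. Their independence comes from an arithmetic condition on the faces, whereas here it comes from the spreading of a beam at a collision. What we add is the induction of Sections \ref{secBeams} and \ref{secIndep}.

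\subsection{Outline of the paper}

Section \ref{secFirst} describes one flight in terms of a lattice. Section \ref{secBeams} shows that a magnified and scattered beam is again a beam. Section \ref{secLoss} contains the induction and the proofs of Theorems \ref{thmMain} and \ref{thmSegments}. Theorems \ref{thmProcess} and \ref{thmMacro} are deduced in Section \ref{secConvergence}.

\section{First collision}\label{secFirst}

\subsection{Random lattices}

Write $y=(y_1,y_\perp)\in\R\times\R^{d-1}$ and $e_1=(1,0,\ldots,0)$. Fix a map $K:\US\to\SO(d)$ with $vK(v)=e_1$ which is smooth away from $-e_1$.

Let $X=\ASL(d,\Z)\backslash\ASL(d,\R)$ be the space of affine lattices of covolume one. We regard its elements as subsets of $\R^d$. Thus $\Lambda^k\to\Lambda$ means that $\Lambda^k=\Lambda g_k$ for affine maps $g_k\in\ASL(d,\R)$ tending to the identity. The lattice seen from $q$ in direction $v$ is
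\begin{equation}
\Lambda_{\rho,q}(v)=(\scrL-q)K(v)D_\rho\in X,\qquad D_\rho=\diag(\rho^{d-1},\rho^{-1},\ldots,\rho^{-1}).
\end{equation}

For $\alpha\notin\Q^d$ let $\mu_\alpha$ be the Haar probability measure on $X$. For $\alpha\in N^{-1}\Z^d$ let $\mu_\alpha$ be the law of $(\Z^d+\alpha)M$, where $M$ is Haar distributed in $\Gamma(N)\backslash\SL(d,\R)$ and $\Gamma(N)$ is the principal congruence subgroup. Every $\mu_\alpha$ is invariant under $\SL(d,\R)$. Here are the two results we quote.

\begin{thm}[{\cite[Sec.~5]{partI}}]\label{thmEqui}
Let $q\in\R^d$ and $\alpha=-qM_0^{-1}$. For every bounded continuous $f:X\to\R$ and every $\psi\in\Lone(\US)$,
\[
\lim_{\rho\to0}\int_{\US}f(\Lambda_{\rho,q}(v))\,\psi(v)\,dv=\int_Xf\,d\mu_\alpha\int_{\US}\psi(v)\,dv .
\]
\end{thm}

\begin{thm}[{\cite[Sec.~7]{partI}}]\label{thmSiegel}
For each $\alpha$ there is a measurable family of probability measures $\nu_{\alpha,y}$ on $\{\Lambda\in X:y\in\Lambda\}$, $y\neq0$, such that for every Borel function $H\geq0$,
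\begin{equation}\label{Siegel}
\int_X\sum_{y\in\Lambda\setminus\{0\}}H(y,\Lambda)\,d\mu_\alpha(\Lambda)=\int_{\R^d}\int_XH(y,\Lambda)\,d\nu_{\alpha,y}(\Lambda)\,dy .
\end{equation}
\end{thm}

The second result is Siegel's mean value formula in disintegrated form, see \cite[Propositions 7.3 and 7.10]{partI}. It serves mainly to write down the limiting densities. As in \cite{partI,partII}, for $\xi>0$, $w\in\UB$ and $z\in\R^{d-1}$ we set
\begin{equation}\label{Phi}
\Phi_\alpha(\xi,w,z)=\nu_{\alpha,(\xi,z+w)}\bigl(\{\Lambda:\Lambda\cap\fZ(\xi,z)=\emptyset\}\bigr),\qquad \fZ(\xi,z)=(0,\xi)\times(z+\UB).
\end{equation}

\subsection{The first point in a cylinder}

Put $\Lambda^*=\Lambda\setminus\{0\}$ if $\alpha\in\Z^d$ (that is, if $q\in\scrL$), and $\Lambda^*=\Lambda$ otherwise. We call $\Lambda$ \emph{regular for $z$} if there is a point $y=(\xi,z+w)\in\Lambda^*$, with $\xi>0$ and $\|w\|<1$, which is the only point of $\Lambda^*$ in the closure of $\fZ(\xi,z)$. Such a $y$ is unique. We call it the \emph{first point}, and $(\xi,w)$ its \emph{coordinates}.

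\begin{lem}\label{lemFirstPoint}
For every $z$, $\mu_\alpha$-almost every $\Lambda$ is regular for $z$, and the coordinates of its first point have probability density $\Phi_\alpha(\xi,w,z)$.
\end{lem}

\begin{proof}
Almost surely $0\notin\Lambda^*$, and so, by \eqref{Siegel}, $\Lambda^*$ avoids the boundary of $\fZ(\infty,z)$. Next, fix any $\Lambda$. For $M\in\SL(d,\R)$ outside a countable union of proper subvarieties, the points of $\Lambda M$ have distinct first coordinates, and the components of $e_1$ in a basis of $(\Lambda-\Lambda)M$ are linearly independent over $\Q$. By invariance and Fubini's theorem, $\mu_\alpha$-almost every lattice has these two properties. By Kronecker's theorem, the second implies that the lattice meets $\fZ(\infty,z)$. Its point in $\fZ(\infty,z)$ with least first coordinate is then the first point.

Given a Borel set $A\subset\R_{>0}\times\UB$, let $H(y,\Lambda)$ be the indicator of the conditions $(y_1,y_\perp-z)\in A$ and $\Lambda\cap\fZ(y_1,z)=\emptyset$. For regular $\Lambda$ the sum in \eqref{Siegel} is the indicator of $(\xi,w)\in A$, and the right hand side is $\int_A\Phi_\alpha(\xi,w,z)\,d\xi\,dw$.
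\end{proof}

\begin{remark}\label{remGeneric}
If $\alpha\notin\Q^d$ then $\mu_\alpha$ is translation invariant, so the law of $(\xi,w)$ depends on neither $\alpha$ nor $z$.
\end{remark}

\subsection{Location of the first collision}

A \emph{state} is a pair $\sigma=(v,\beta)\in\US\times\R^d$. Relative to a base point $q$, it describes a particle at $q+\rho\beta$ with velocity $v$. Put $z(\sigma)=(\beta K(v))_\perp$.

A particle with velocity $v$ has \emph{impact parameter} $w\in\UB$ if it enters a scatterer at the relative position $b=-(\sqrt{1-\|w\|^2},w)K(v)^{-1}$. Its outgoing state, relative to the center of that scatterer, is
\[
\Sigma(v,w)=(\Sigma_1(v,w),\Sigma_2(v,w)):=\Theta(v,b).
\]
The maps $z$ and $\Sigma$ are $\C^1$ where $v\neq-e_1$, and $\Sigma_1(v,\cdot)$ is a diffeomorphism from $\UB$ onto $\scrV_v$.

Let $F_{\rho,q}(\sigma)$ be the outgoing state at the first collision of the particle in state $\sigma$. In this definition we disregard the scatterer centered at $q$, if there is one. This does not alter the trajectories we study: they miss that scatterer on the first flight by the assumption on $\beta$, and on later flights because $\Theta$ takes values in $\scrS_+$. If there is no collision, or if the particle starts inside another scatterer, we put $F_{\rho,q}(\sigma)=(e_1,e_1)$. By periodicity, every collision after the first is described by the single map $F_{\rho,0}$.

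\begin{lem}\label{lemFlight}
Fix $q$, a state $\sigma=(v,\beta)$ with $v\neq-e_1$, and a lattice $\Lambda$ that is regular for $z(\sigma)$, with first point $y$. Suppose that $\rho$ is small enough, that $\sigma'=(v',\beta')$ is close enough to $\sigma$, and that $\Lambda_{\rho,q}(v')=\Lambda g$ with $g$ close enough to the identity. Then the particle in state $\sigma'$ has a first collision, and
\begin{equation}\label{flight}
F_{\rho,q}(\sigma')=\Sigma\bigl(v',(yg)_\perp-z(\sigma')\bigr),\qquad\rho^{d-1}\tau_1=(yg)_1+O(\rho^d).
\end{equation}
\end{lem}

\begin{proof}
To a scatterer with center $m$ corresponds the point $y'=(m-q)K(v')D_\rho$ of $\Lambda g$. On applying $K(v')D_\rho$, the equation $q+\rho\beta'+tv'=m+\rho b$ becomes
\[
-(bK(v'))_\perp=y'_\perp-z(\sigma'),\qquad\rho^{d-1}t=y'_1+\rho^d(b-\beta')\cdot v' .
\]
So the line of flight meets this scatterer if and only if $\|y'_\perp-z(\sigma')\|<1$. It then does so at rescaled times $y_1'+O(\rho^d)$, with impact parameter $y'_\perp-z(\sigma')$.

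Choose $\delta>0$ such that $y$ is the only point of $\Lambda^*$ within distance $2\delta$ of $\fZ(y_1,z(\sigma))$. For $g$ near the identity we have $(\Lambda g)^*=\Lambda^*g$; indeed, if $q\in\scrL$ then $0\in\Lambda g$, and discreteness forces $g$ to fix $0$. Hence $yg$ is the only point of $(\Lambda g)^*$ within distance $\delta$ of the cylinder. The particle meets the corresponding scatterer at a rescaled time close to $y_1>0$. Any scatterer met before that corresponds to a point within distance $\delta$ of the cylinder, so there is none.
\end{proof}

\section{Scattering of a beam}\label{secBeams}

We fix a sequence $\rho_k\to0$. Convergence in $\C^1$ on a set means uniform convergence of the maps and of their first derivatives. Locally, it is preserved by composition with a fixed $\C^1$ map.

\begin{defn}
Let $\sigma^k=(v^k,\beta^k):\R^{d-1}\to\US\times\R^d$ be a sequence of Borel maps. A point $x\in\R^{d-1}$ is \emph{good} if it has a neighborhood on which the $\sigma^k$ are $\C^1$ for large $k$ and converge in $\C^1$ to a map $\sigma=(v,\beta)$, with $v(x)\neq-e_1$ and $dv(x)$ invertible. The sequence is a \emph{beam} if almost every point is good.
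\end{defn}

In the next two lemmas we fix a beam and a base point $q$, and write $\Lambda^k(x)=\Lambda_{\rho_k,q}(v^k(x))$.

\begin{lem}\label{lemBeamEqui}
If $x$ is random with an absolutely continuous law $\lambda$ on $\R^{d-1}$, then the law of $(x,\Lambda^k(x))$ converges weakly to $\lambda\otimes\mu_\alpha$.
\end{lem}

\begin{proof}
It is enough to show that $\int\phi(x)f(\Lambda^k(x))\,dx\to\int\phi\,dx\int f\,d\mu_\alpha$ for $\phi\in\Lone(\R^{d-1})$ and bounded continuous $f$. By density and a partition of unity, we may take $\phi$ continuous and compactly supported in a small open ball $U$ about a good point. If $U$ is small enough, then $v$ and all $v^k$ with $k$ large are diffeomorphisms from $U$ onto their images, with Jacobians bounded away from zero. The push-forward of $\phi\,dx$ by $v^k$ has density $\psi_k=(\phi/|\det dv^k|)\circ(v^k)^{-1}$. Define $\psi$ in the same way from $v$.

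At each point of $v(U)$, the inverse $(v^k)^{-1}$ is defined for large $k$ and converges to $v^{-1}$. At each point outside $v(\supp\phi)$, the density $\psi_k$ vanishes for large $k$. So $\psi_k\to\psi$ pointwise and boundedly, hence in $\Lone$. Now apply Theorem \ref{thmEqui} to $\psi$.
\end{proof}

The next lemma contains the only computation with derivatives that we need. For $a\in\R^{d-1}$ let $n(a)\in\SL(d,\R)$ be the shear $(y_1,y_\perp)\mapsto(y_1,y_\perp+y_1a)$.

\begin{lem}\label{lemZoom}
Let $x$ be a good point, and suppose that $x_k\to x$ and $\Lambda^k(x_k)\to\Lambda$.
\begin{enumerate}
\item[(i)] There is an invertible matrix $A$ such that $\Lambda^k(x_k+\rho_k^dh)\to\Lambda n(hA)$ for every $h\in\R^{d-1}$.
\item[(ii)] If $\Lambda n(a)$ is regular for $z(\sigma(x))$ for almost every $a$, then the maps
\begin{equation}\label{newbeam}
h\mapsto F_{\rho_k,q}\bigl(\sigma^k(x_k+\rho_k^dh)\bigr)
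\end{equation}
form a beam.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Near $x$, the maps $\kappa^k=K\circ v^k$ converge in $\C^1$ to $\kappa=K\circ v$. Define matrices $E_k(h)$ by
\[
\kappa^k(x_k+\rho_k^dh)=\kappa^k(x_k)\bigl(1+\rho_k^dE_k(h)\bigr).
\]
Then $E_k(0)=0$ and $dE_k(h)=\kappa^k(x_k)^{-1}d\kappa^k(x_k+\rho_k^dh)$. Hence $E_k$ converges, in $\C^1$ on compact sets, to the linear map $E(h)=\kappa(x)^{-1}\partial_h\kappa(x)$, where $\partial_h$ is the derivative in direction $h$. Differentiating $v\kappa=e_1$ shows that the first row of $E(h)$ is
\[
e_1E(h)=v(x)\,\partial_h\kappa(x)=-\partial_hv(x)\,\kappa(x).
\]
Since $\partial_hv(x)$ is orthogonal to $v(x)$ and $dv(x)$ is invertible, this row equals $(0,hA)$ with $A$ invertible.

The map $M\mapsto D_\rho^{-1}MD_\rho$ multiplies the entries $M_{12},\ldots,M_{1d}$ by $\rho^{-d}$, and every other entry by $1$ or $\rho^d$. Write $\Lambda^k(x_k)=\Lambda\gamma_k$ with $\gamma_k$ tending to the identity. We obtain
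\begin{equation}\label{shear}
\Lambda^k(x_k+\rho_k^dh)=\Lambda g_k(h),\qquad
g_k(h):=\gamma_kD_{\rho_k}^{-1}\bigl(1+\rho_k^dE_k(h)\bigr)D_{\rho_k}\to n(hA),
\end{equation}
with convergence in $\C^1$ on compact sets. This proves (i).

(ii) The maps $\tilde\sigma^k(h)=(\tilde v^k(h),\tilde\beta^k(h)):=\sigma^k(x_k+\rho_k^dh)$ converge, in $\C^1$ on compact sets, to the constant $\sigma(x)$. Put $z=z(\sigma(x))$. For almost every $h_0$ the lattice $\Lambda n(h_0A)$ is regular for $z$. Its first point is $y\,n(h_0A)$ for some $y\in\Lambda$ with $y_1>0$. Apply Lemma \ref{lemFlight} to this lattice, with $g=n(h_0A)^{-1}g_k(h)$. It shows that, for all $h$ in a fixed neighborhood of $h_0$ and all large $k$, the map \eqref{newbeam} equals
\[
\Sigma\bigl(\tilde v^k(h),\,(yg_k(h))_\perp-z(\tilde\sigma^k(h))\bigr).
\]
By \eqref{shear}, this converges in $\C^1$ near $h_0$ to
\[
\Sigma\bigl(v(x),\,y_\perp-z+y_1hA\bigr).
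\]
The velocity component of the limit is an invertible affine map followed by the diffeomorphism $\Sigma_1(v(x),\cdot)$. So it has invertible differential, and for each of the countably many $y$ it takes the value $-e_1$ at most once. Hence almost every $h_0$ is good.
\end{proof}

\section{Loss of memory}\label{secLoss}

\subsection{Statement of the main theorem}

For $u\in\scrV_v$ let $w(v,u)$ be the impact parameter with $\Sigma_1(v,w)=u$. Let $J(v,u)$ be the absolute value of the Jacobian of $u\mapsto w(v,u)$, and let $\beta_v^+(u)=\Sigma_2(v,w(v,u))$ be the exit position. For a function $\beta$ defined on a subset of $\US$, put
\begin{equation}\label{pdef}
p_{\alpha,\beta}(v,\xi,u)=J(v,u)\,\Phi_\alpha\bigl(\xi,w(v,u),z(v,\beta(v))\bigr)
\end{equation}
if $\beta(v)$ is defined and $u\in\scrV_v$, and $p_{\alpha,\beta}(v,\xi,u)=0$ otherwise. These are the densities of \cite[Secs.~2.3 and 4.1]{partII}.

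\begin{thm}\label{thmMain}
For the initial data \eqref{micro} and every $n\geq1$, the vector
\[
(v_0,\rho^{d-1}\tau_1,v_1,\ldots,\rho^{d-1}\tau_n,v_n)
\]
converges in distribution, as $\rho\to0$, to a vector $(v_0,\xi_1,v_1,\ldots,\xi_n,v_n)$ with density
\begin{equation}\label{maindensity}
\lambda'(v_0)\,p_{\alpha,\beta}(v_0,\xi_1,v_1)\prod_{j=2}^np_{0,\beta^+_{v_{j-2}}}(v_{j-1},\xi_j,v_j).
\end{equation}
\end{thm}

\subsection{Independence of the lattices}\label{secIndep}

Given a beam $\sigma^k$ and a base point $q$, define the successive states $\sigma^k_j=(v^k_j,\beta^k_j)$ and lattices $\Lambda^k_j$, as functions on $\R^{d-1}$, by
\begin{align*}
\sigma^k_0&=\sigma^k, & \sigma^k_1&=F_{\rho_k,q}\circ\sigma^k_0, & \sigma^k_{j+1}&=F_{\rho_k,0}\circ\sigma^k_j\quad(j\geq1),\\
&& \Lambda^k_0&=\Lambda_{\rho_k,q}\circ v^k_0, & \Lambda^k_j&=\Lambda_{\rho_k,0}\circ v^k_j\quad(j\geq1).
\end{align*}
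We will use Skorokhod's representation theorem \cite[Theorem 6.7]{Billingsley}: weakly convergent probability measures on a Polish space are the laws of random variables that converge almost surely.

\begin{thm}\label{thmIndep}
Let $n\geq0$. For every beam, every base point $q$, and $x$ random with any absolutely continuous law $\lambda$ on $\R^{d-1}$, the law of $(x,\Lambda^k_0(x),\ldots,\Lambda^k_n(x))$ converges weakly to $\lambda\otimes\mu_\alpha\otimes\mu_0^{\otimes n}$.
\end{thm}

\begin{proof}
The case $n=0$ is Lemma \ref{lemBeamEqui}. Let $n\geq1$, and assume the statement for $n-1$. Take bounded continuous functions $f$ on $\R^{d-1}\times X$ and $G$ on $X^n$, with $\int G\,d\mu_0^{\otimes n}=0$, and put
\[
f_k(x)=f(x,\Lambda^k_0(x)),\qquad G_k(x)=G(\Lambda^k_1(x),\ldots,\Lambda^k_n(x)).
\]
Products of test functions determine weak convergence, and a constant second factor is covered by the case $n=0$. So it suffices to prove that $\int f_kG_k\,d\lambda\to0$.

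We first average at the scale $\rho_k^d$. Set
\[
I_k(x)=\int(f_kG_k)(x+\rho_k^dh)\,d\lambda(h).
\]
If $\lambda'$ is the density of $\lambda$, then
\[
\Bigl|\int f_kG_k\,d\lambda-\int I_k\,d\lambda\Bigr|\leq\|f\|_\infty\|G\|_\infty\int\bigl\|\lambda'(\,\cdot-\rho_k^dh)-\lambda'\bigr\|_{\Lone}\,d\lambda(h),
\]
which tends to zero because translation is continuous in $\Lone$. It remains to show that $\int I_k\,d\lambda\to0$.

By Lemma \ref{lemBeamEqui} and Skorokhod's theorem, there are random points $x_k$ with law $\lambda$, and a pair $(x,\Lambda)$ with law $\lambda\otimes\mu_\alpha$, such that almost surely $(x_k,\Lambda^k_0(x_k))\to(x,\Lambda)$. The point $x$ is almost surely good. For each $a$, the lattice $\Lambda n(a)$ has law $\mu_\alpha$ and is independent of $x$. By Lemma \ref{lemFirstPoint} and Fubini's theorem, it is therefore almost surely true that $\Lambda n(a)$ is regular for $z(\sigma(x))$ for almost every $a$.

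Fix an outcome with these properties. By Lemma \ref{lemZoom}(i),
\[
f_k(x_k+\rho_k^dh)\to\phi(h):=f(x,\Lambda n(hA))\qquad\text{for every }h,
\]
and $\phi$ is bounded and continuous. By Lemma \ref{lemZoom}(ii), the maps $h\mapsto\sigma^k_1(x_k+\rho_k^dh)$ form a beam. With base point $0$, its first $n$ lattices are $\Lambda^k_1,\ldots,\Lambda^k_n$, evaluated at $x_k+\rho_k^dh$. The induction hypothesis for this beam gives
\[
\int\phi(h)\,G_k(x_k+\rho_k^dh)\,d\lambda(h)\to\int\phi\,d\lambda\int G\,d\mu_0^{\otimes n}=0 .
\]
By bounded convergence in $h$, it follows that $I_k(x_k)\to0$. This holds almost surely, so bounded convergence once more yields $\int I_k\,d\lambda=\EE\,I_k(x_k)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}

Take independent variables $v_0,\Lambda_0,\ldots,\Lambda_{n-1}$ with laws $\lambda,\mu_\alpha,\mu_0,\ldots,\mu_0$, and put $\sigma_0=(v_0,\beta(v_0))$. Given $\sigma_j=(v_j,\beta_j)$, let $(\xi_{j+1},w_{j+1})$ be the coordinates of the first point of $\Lambda_j$ for $z(\sigma_j)$, and set
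\[
\sigma_{j+1}=\Sigma(v_j,w_{j+1}).
\]
The state $\sigma_j$ is a function of $v_0,\Lambda_0,\ldots,\Lambda_{j-1}$. Conditionally on these variables, Lemma \ref{lemFirstPoint} shows that $\Lambda_j$ is almost surely regular for $z(\sigma_j)$, and that $(\xi_{j+1},w_{j+1})$ has density $\Phi_\alpha(\cdot,\cdot,z(\sigma_0))$ if $j=0$ and $\Phi_0(\cdot,\cdot,z(\sigma_j))$ if $j\geq1$. Substitute $w_{j+1}=w(v_j,v_{j+1})$, and note that $\beta_{j+1}=\beta^+_{v_j}(v_{j+1})$. This shows that $(v_0,\xi_1,v_1,\ldots,\xi_n,v_n)$ has density \eqref{maindensity}. In particular, almost surely no $v_j$ equals $-e_1$.

Now let $\rho_k\to0$ be any sequence, and let $\pi:\R^{d-1}\to\US\setminus\{-e_1\}$ be the stereographic parametrization. The constant sequence $\sigma^k=(\pi,\beta\circ\pi)$ is a beam. By Theorem \ref{thmIndep} and Skorokhod's theorem, we may couple the initial velocities for the different $k$ with the variables above so that, almost surely,
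\[
(v^k_0,\Lambda^k_0,\ldots,\Lambda^k_{n-1})\to(v_0,\Lambda_0,\ldots,\Lambda_{n-1}).
\]
Then $\sigma^k_0\to\sigma_0$. If $\sigma^k_j\to\sigma_j$, Lemma \ref{lemFlight} shows that the next collision takes place for all large $k$, that its rescaled flight time tends to $\xi_{j+1}$, and that $\sigma^k_{j+1}\to\sigma_{j+1}$. Applying this for $j=0,\ldots,n-1$ gives almost sure convergence of the whole vector, and hence convergence in distribution.\hfill$\square$

\subsection{Proof of Theorem \ref{thmSegments}}

By Theorem \ref{thmMain}, $\rho^{d-1}(s_1,\ldots,s_n)$ converges in distribution to $(S_1,\ldots,S_n)$, where $S_j=\xi_jv_{j-1}$. Write
\[
p(S,S',u)=p_{0,\beta^+_{\hS}}(\hS',\|S'\|,u),\qquad I(S,S')=\int_{\US}p(S,S',u)\,du\leq\vol(\UB).
\]
Integrating \eqref{maindensity} over $v_n$ and using polar coordinates, we find that the limit has density $\lambda'(\hS_1)P^{(n)}_{\alpha,\beta}$. Here $P^{(1)}_{\alpha,\beta}=\|S_1\|^{1-d}\int p_{\alpha,\beta}(\hS_1,\|S_1\|,u)\,du$, and for $n\geq2$
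\[
P^{(n)}_{\alpha,\beta}=p_{\alpha,\beta}(\hS_1,\|S_1\|,\hS_2)\,I(S_{n-1},S_n)\prod_{j=3}^np(S_{j-2},S_{j-1},\hS_j)\prod_{j=1}^n\|S_j\|^{1-d}.
\]
The limit law gives no mass to $\partial\scrA$, and the stated convergence follows. Define
\[
\Psi(S,S',S'')=\|S''\|^{1-d}\,p(S,S',\hS'')\,\frac{I(S',S'')}{I(S,S')},
\]
with $\Psi=0$ when the denominator vanishes. For $n\geq3$ the identity
\[
P^{(n)}_{\alpha,\beta}=P^{(n-1)}_{\alpha,\beta}\,\Psi(S_{n-2},S_{n-1},S_n)
\]
holds wherever $I(S_{n-2},S_{n-1})>0$. Elsewhere both sides vanish for almost every $S_n$. So \eqref{product} holds almost everywhere, and it holds everywhere after changing $P^{(n)}_{\alpha,\beta}$ on a null set. The last assertion follows from Remark \ref{remGeneric}.\hfill$\square$

\section{Convergence to the stochastic process $\Xi(t)$}\label{secConvergence}

\subsection{Proof of Theorem \ref{thmProcess}}\label{secProcessProof}

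Since $\Phi_\alpha\leq1$, the conditional density of each $\xi_j$ given the past is at most $\vol(\UB)$. Hence $\PP(T_n\leq t)\leq(t\vol(\UB))^n/n!$, and $T_n\to\infty$ almost surely. Also, each $T_n$ with $n\geq1$ has a density.

Let $\rho_k\to0$. By Theorem \ref{thmMain} and Skorokhod's theorem, applied in the space of infinite sequences, we may assume that all rescaled flight times and velocities converge almost surely. The rescaled initial position tends to $Q_0=0$. Let $t^k\geq0$ tend to $t$. Almost surely $t$ is different from $T_1,T_2,\ldots$. Then for large $k$ the particle has had the same number of collisions at rescaled time $t^k$ as $\Xi$ has had at time $t$. Each collision displaces the rescaled position by at most $2\rho_k^d$. Therefore, almost surely,
\begin{equation}\label{asconv}
\Xi_{\rho_k}(t^k)\to\Xi(t)\qquad\text{and}\qquad\Xi(t^k)\to\Xi(t).
\end{equation}

Next we claim that
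\begin{equation}\label{noboundary}
\PP(\Xi(t)\in\partial\scrD)=0
\end{equation}
if $\partial\scrD$ has measure zero and $t$ is admissible for $\scrD$. On the event $t<T_1$ this is the definition of admissibility. Consider the event $T_n\leq t<T_{n+1}$ with $n\geq1$. The vector $(S_1,\ldots,S_n,v_n)$ has a density. With its other components fixed, the position in \eqref{Xi} is a constant plus $S_n-\|S_n\|v_n$. As a function of $S_n$ this has Jacobian $1-\hS_n\cdot v_n$, which is non-zero almost everywhere. So null sets have null preimages, and \eqref{noboundary} follows from Fubini's theorem.

Finally, suppose that $(t^k_1,\ldots,t^k_M)$ tends to an admissible $(t_1,\ldots,t_M)$. By \eqref{asconv} and \eqref{noboundary}, the two probabilities in \eqref{fdd}, evaluated at $\rho_k$ and the times $t_i^k$, both tend to $\PP(\Xi(t_i)\in\scrD_i\text{ for all }i)$. As the sequences were arbitrary, this proves \eqref{fdd} together with its uniformity on compact sets.\hfill$\square$

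\subsection{Proof of Theorem \ref{thmMacro}}

Let $\scrF$ be a fundamental parallelepiped for $\scrL$, and define $m_\rho\in\scrL$ by $\rho^{1-d}Q_0\in m_\rho+\scrF$. Take $q$ uniformly distributed in $\scrF$ and independent of $(Q_0,v_0)$, and put $Q_0'=\rho^{d-1}(m_\rho+q)$. The density of $(Q_0',v_0)$ is obtained by averaging $\eta$ over the cells $\rho^{d-1}(m+\scrF)$, and so it tends to $\eta$ in $\Lone$. We may therefore replace $Q_0$ by $Q_0'$.

Now $Q_0'=Q_0+O(\rho^{d-1})$. By periodicity, the flight times and velocities are those of the particle started at $q$ with velocity $v_0$. Condition on $(Q_0,q)$. Almost surely $\alpha\notin\Q^d$, and the conditional law of $v_0$ is absolutely continuous and does not depend on $\rho$. Apply Theorem \ref{thmMain} with $\beta=0$, and integrate over $(Q_0,q)$ by bounded convergence. In view of Remark \ref{remGeneric}, the initial position, flight times and velocities converge jointly in distribution. The limit has density \eqref{maindensity}, with any $\alpha\notin\Q^d$ and with $\eta(Q_0,v_0)$ in place of $\lambda'(v_0)$. Passing to polar coordinates as before gives the first assertion.

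The argument of Section \ref{secProcessProof} now applies, with the initial position included among the coupled variables. For each $n\geq0$ the vector $(Q_0,S_1,\ldots,S_n,v_n)$ has a density, and the position in \eqref{Xi} is $Q_0$ plus a function of the other components. Hence \eqref{noboundary} holds for every $t\geq0$, and the second assertion follows.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Billingsley}
P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, New York, 1999.

\bibitem{Boldrighini83}
C.~Boldrighini, L.~A.~Bunimovich and Ya.~G.~Sinai, On the Boltzmann equation for the Lorentz gas, J. Stat. Phys. \textbf{32} (1983), 477--501.

\bibitem{CG08}
E.~Caglioti and F.~Golse, The Boltzmann-Grad limit of the periodic Lorentz gas in two space dimensions, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 477--482.

\bibitem{CG10}
E.~Caglioti and F.~Golse, On the Boltzmann-Grad limit for the two dimensional periodic Lorentz gas, J. Stat. Phys. \textbf{141} (2010), 264--317.

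\bibitem{CD09}
N.~Chernov and D.~Dolgopyat, Brownian Brownian motion. I, Mem. Amer. Math. Soc. \textbf{198} (2009).

\bibitem{Gallavotti69}
G.~Gallavotti, Divergences and the approach to equilibrium in the Lorentz and the wind-tree models, Phys. Rev. \textbf{185} (1969), 308--322.

\bibitem{Golse08}
F.~Golse, On the periodic Lorentz gas and the Lorentz kinetic equation, Ann. Fac. Sci. Toulouse Math. \textbf{17} (2008), 735--749.

\bibitem{Lorentz05}
H.~Lorentz, Le mouvement des \'electrons dans les m\'etaux, Arch. N\'eerl. \textbf{10} (1905), 336--371.

\bibitem{LM26}
C.~Lutsko and J.~Marklof, Loss of memory in the periodic Ehrenfest model with small polyhedral scatterers, arXiv:2609.04371.

\bibitem{ICM}
J.~Marklof, The low-density limit of the Lorentz gas: periodic, aperiodic and random, Proceedings of the International Congress of Mathematicians, Seoul 2014; arXiv:1404.3293.

\bibitem{partI}
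J.~Marklof and A.~Str\"ombergsson, The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems, Ann. of Math. \textbf{172} (2010), 1949--2033.

\bibitem{partII}
J.~Marklof and A.~Str\"ombergsson, The Boltzmann-Grad limit of the periodic Lorentz gas, Ann. of Math. \textbf{174} (2011), 225--298. Numbering refers to the January 2008 version of arXiv:0801.0612.

\bibitem{MS24}
J.~Marklof and A.~Str\"ombergsson, Kinetic theory for the low-density Lorentz gas, Mem. Amer. Math. Soc. \textbf{294} (2024); arXiv:1910.04982.

\bibitem{Spohn78}
H.~Spohn, The Lorentz process converges to a random flight process, Comm. Math. Phys. \textbf{60} (1978), 277--290.

\end{thebibliography}

\end{document}
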